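\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\gr}{gr}

\title{\textbf{Compositions of permutation classes\\ that avoid a decreasing pattern}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\I_k$ be the class of permutations with no decreasing subsequence of length $k+1$. Karpilovskij asked for the largest $m$ such that every member of $\I_m$ is the composition of a member of $\I_k$ and a member of $\I_\ell$. By testing factorisations on geometric grid classes whose row-column graphs have large girth, we prove that the answer is $k+\ell-1$, and we find the exact answer for any number of factors. With the same method we determine, up to an absolute additive constant, how many factors from a given permutation class are needed to cover $\I_m$. We also determine, up to an absolute constant factor, how far the queue-number of a graph can always be reduced by subdividing each edge a given number of times.
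\end{abstract}

\section{Introduction}

Connecting two sorting devices in series corresponds to composing the permutation classes that they sort. Such networks go back to Knuth~\cite{Knuth} and Tarjan~\cite{Tarjan}. Compositions of classes were later studied in their own right by Atkinson \& Beals~\cite{AB} and by Albert et al.~\cite{Aetal}. Karpilovskij~\cite{Karp} began the systematic study of when one class is contained in a composition of smaller ones, and Zhang~\cite{Zhang} answered his question relating this property to splittability. More recently, Bonnet, Bourneuf, Geniet \& Thomass\'e~\cite{BBGT} proved that every proper class lies in a bounded power of the class of separable permutations. Here we settle Karpilovskij's question about the classes that avoid a decreasing pattern.

A \emph{permutation class} is a set of permutations closed under taking patterns. It is \emph{proper} if it omits some permutation. The \emph{composition} $\mathcal A\circ\mathcal B$ of two classes consists of all $\alpha\circ\beta$ with $\alpha\in\mathcal A$ and $\beta\in\mathcal B$ of the same length, and $\C^t$ denotes the composition of $t$ copies of $\C$. We write $[n]$ for $\{1,\dots,n\}$.

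Let $\I_k$ be the class of permutations with no decreasing subsequence of length $k+1$. Its members are the unions of $k$ increasing subsequences, and are exactly the permutations that $k$ parallel queues can sort. Karpilovskij proved that
\[
\I_{k+\ell-1}\;\subseteq\;\I_k\circ\I_\ell\;\subseteq\;\I_{k\ell},
\]
and asked for the largest $m$ such that $\I_m\subseteq\I_k\circ\I_\ell$ \cite[Section~4]{Karp}. We know of no published improvement on the resulting bounds $k+\ell-1\le m\le k\ell$.

We allow any number of factors. Let $m(k_1,\dots,k_t)$ be the largest $m$ for which
\[
\I_m\;\subseteq\;\I_{k_t}\circ\dots\circ\I_{k_1}.
\]
This is the largest number of parallel queues that can be simulated by $t$ banks of queues in series, the $i$th bank having $k_i$ queues. A factor $\I_1$ has no effect, so we assume that every $k_i\ge2$. For $j\in[t]$, put
\[
a_j=k_1\cdots k_{j-1},\qquad b_j=k_{j+1}\cdots k_t,\qquad
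\mu_j=\max(a_j,b_j)+(k_j-1)\min(a_j,b_j),
\]
where an empty product equals $1$. Our main result is the following.

\begin{thm}\label{main}
For all $k_1,\dots,k_t\ge2$, we have $\displaystyle m(k_1,\dots,k_t)=\min_{j\in[t]}\mu_j$.
\end{thm}

The case $t=2$ answers Karpilovskij's question.

\begin{cor}\label{two}
$\I_m\subseteq\I_k\circ\I_\ell$ if and only if $m\le k+\ell-1$.
\end{cor}

The permutations that fail to factorise come from \emph{geometric grid classes}~\cite{AABRV}. Let $\Gamma$ be a bipartite graph whose parts $X$ and $Y$ are linearly ordered. Take a grid of unit squares with columns indexed by $X$ and rows indexed by $Y$, and draw the open increasing diagonal of each cell that corresponds to an edge. The class $\Geom(\Gamma)$ consists of the permutations that can be plotted on these diagonals, and $\Gamma$ is its \emph{row-column graph}. A word of length $n$ over the edges of $\Gamma$ \emph{encodes} a member of $\Geom(\Gamma)$: its $i$th letter places a point a fraction $i/(n+1)$ of the way along the corresponding diagonal.

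Section~\ref{secProof} contains the proof of Theorem~\ref{main}. Ramsey's theorem converts a factorisation of a long member of $\Geom(\Gamma)$ into a decomposition of $\Gamma$ itself, and a graph with many edges and no short cycles has no such decomposition. In Section~\ref{secCons}, we first show that a comparison of growth rates is too weak to give Corollary~\ref{two}. We then apply our method to factors from an arbitrary class, and finally to queue layouts of subdivisions of graphs.

\section{Proof of Theorem~\ref{main}}\label{secProof}

As in~\cite{BBGT}, we represent permutations by pairs of linear orders. If $<$ and $<'$ are linear orders on a finite set $V$, then $\pi(<,<')$ is the permutation that sends the rank of each element in $<$ to its rank in $<'$. It lies in $\I_k$ exactly when $V$ can be coloured with $k$ colours so that the two orders agree on each colour class. To factorise a permutation is to insert further orders between the given two.

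\begin{obs}\label{obsOrders}
We have $\pi(<_0,<_t)\in\C_t\circ\dots\circ\C_1$ if and only if there are linear orders $<_1,\dots,<_{t-1}$ on $V$ such that $\pi(<_{i-1},<_i)\in\C_i$ for each $i\in[t]$.
\end{obs}

Each $\I_k$ is closed under inverses and direct sums. In particular, $m(k_1,\dots,k_t)$ is unchanged when the sequence $k_1,\dots,k_t$ is reversed.

We begin with the lower bound. Its starting point is Karpilovskij's result, whose short proof we include.

\begin{lemma}[Karpilovskij~\cite{Karp}]\label{lemKarp}
For all $k,\ell\ge1$, we have $\I_{k+\ell-1}\subseteq\I_\ell\circ\I_k\subseteq\I_{k\ell}$.
\end{lemma}
\begin{proof}
For the second inclusion, colour each element with the pair of its colours in the two factors. For the first, suppose that $<$ and $<^*$ agree on each part of a partition $V_1,\dots,V_{k+\ell-1}$. Order $U=V_1\cup\dots\cup V_k$ by $<^*$, and order $W=V_k\cup\dots\cup V_{k+\ell-1}$ by $<$. These orders agree on $U\cap W=V_k$, so they have a common linear extension $\prec$. It agrees with $<$ on each of $V_1,\dots,V_{k-1},W$, and with $<^*$ on each of $U,V_{k+1},\dots,V_{k+\ell-1}$.
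\end{proof}

An \emph{$a$-split} of an order is obtained by partitioning $V$ into $a$ parts, possibly empty, and listing the parts in turn, each in its original order. We use the same name for the resulting permutation, which lies in $\I_a$. An $aa'$-split is an $a$-split followed by an $a'$-split: index the parts lexicographically by $[a']\times[a]$, and split first by the second coordinate and then by the first. Hence every $k_1\cdots k_j$-split, and also its inverse, lies in $\I_{k_j}\circ\dots\circ\I_{k_1}$.

\begin{lemma}\label{lemLower}
If $j<t$ and $b_{j+1}\le a_j\le b_j$, then $m(k_1,\dots,k_t)\ge\mu_j$.
\end{lemma}
\begin{proof}
Write $a=a_j$, $k=k_j$, $k'=k_{j+1}$ and $b'=b_{j+1}$. Since $b'\le a\le k'b'$, there are positive integers $q_1,\dots,q_a$ that fall into $b'$ consecutive groups, each with sum $k'$. Then
\[
\sum_{i=1}^a(k+q_i-1)\;=\;(k-1)a+b_j\;=\;\mu_j.
\]
Let $\pi(<,<^*)\in\I_{\mu_j}$. We can partition $V$ into sets $V_1,\dots,V_a$ so that the pattern on $V_i$ lies in $\I_{k+q_i-1}$. By Lemma~\ref{lemKarp}, there is an order $\prec_i$ on $V_i$ such that, on this set, $\pi(<,\prec_i)\in\I_k$ and $\pi(\prec_i,<^*)\in\I_{q_i}$. Let $W_1,\dots,W_{b'}$ be the unions of the $V_i$ over the $b'$ groups. Define three orders on $V$:
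\begin{itemize}
\item $<_{j-1}$ lists $V_1,\dots,V_a$ in turn, each ordered by $<$;
\item $<_j$ lists $V_1,\dots,V_a$ in turn, with $V_i$ ordered by $\prec_i$;
\item $<_{j+1}$ lists $W_1,\dots,W_{b'}$ in turn, each ordered by $<^*$.
\end{itemize}
The permutation $\pi(<,<_{j-1})$ is an $a$-split, so the first $j-1$ factors produce it. Next, $\pi(<_{j-1},<_j)$ is a direct sum of members of $\I_k$. Since the $q_i$ in each group sum to $k'$, the permutation $\pi(<_j,<_{j+1})$ is a direct sum of members of $\I_{k'}$. Finally, $\pi(<_{j+1},<^*)$ is the inverse of a $b'$-split, so the last $t-j-1$ factors produce it.
\end{proof}

For the upper bound we need suitable row-column graphs. A matching between ordered sets $X$ and $Y$ is \emph{increasing} if any two of its edges $xy$ and $x'y'$ with $x<x'$ satisfy $y<y'$. The \emph{girth} of a multigraph is the length of its shortest cycle, where two parallel edges form a cycle of length $2$. The construction below uses the classical representation of a free group by power series, due to Magnus~\cite{Magnus}.

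\begin{lemma}\label{lemGraph}
For all $m\ge1$ and $g\ge2$, there is a bipartite graph $\Gamma$, with ordered parts $X$ and $Y$ of the same size $n$, such that
\begin{enumerate}
\item[(a)] its edge set $E$ is a union of $m$ increasing matchings;
\item[(b)] its girth exceeds $g$;
\item[(c)] $|E|>(m-\frac12)n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with integer polynomials in noncommuting variables $\xi_1,\dots,\xi_m$, modulo all monomials of degree greater than $g$. Every element with constant term $1$ is invertible. List the monomials in order of degree, breaking ties arbitrarily, and compare two polynomials by the first coefficient at which they differ.

Fix a large integer $L$. Let $F$ be the set of polynomials with constant term $1$ in which, for each $d\in[g]$, every coefficient of degree $d$ lies in $\{0,\dots,L^d-1\}$. Let $X$ and $Y$ be copies of $F$. For each $c\in[m]$, join $x\in X$ to $x(1+\xi_c)\in Y$ whenever this product lies in $F$.

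Multiplication by $1+\xi_c$ does not alter the first nonzero coefficient of a difference $x-x'$. So the edges defined by $c$ form an increasing matching, which gives (a).

Consecutive edges of a cycle belong to different matchings. A cycle of length $2h\le g$ would therefore give
\[
(1+\xi_{c_1})(1+\xi_{c_2})^{-1}\cdots(1+\xi_{c_{2h-1}})(1+\xi_{c_{2h}})^{-1}=1,
\]
with $c_i\ne c_{i+1}$ for all $i<2h$. Consider the monomial $\xi_{c_1}\cdots\xi_{c_{2h}}$. Each factor involves only one variable, so it can supply at most one letter of this monomial, and hence must supply exactly one. The coefficient of the monomial is thus $(-1)^h\ne0$. This contradiction proves (b).

Multiplication by $1+\xi_c$ increases the coefficient of each monomial $w\xi_c$ by that of $w$, and changes nothing else. If $w\xi_c$ has degree $d$, the increase is at most $L^{d-1}$. So, for uniformly random $x\in F$, this coefficient leaves its range with probability at most $1/L$. The number of monomials does not depend on $L$. Hence, for large $L$, each matching has more than $(1-\frac1{2m})n$ edges, which gives (c).
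\end{proof}

Let $\Gamma$ be such a graph, and write $x(e)$ and $y(e)$ for the ends of an edge $e$. Fix any linear order on $E$. For $R\ge1$, define two orders on $E\times[R]$:
\begin{center}
$<$ compares the pairs $(e,r)$ lexicographically by $(x(e),r,e)$,\\
$<^*$ compares the pairs $(e,r)$ lexicographically by $(y(e),r,e)$.
\end{center}
Put $\pi_R=\pi(<,<^*)$. This is the member of $\Geom(\Gamma)$ encoded by the word that runs through all the edges $R$ times. If $E'$ is an increasing matching, then the two orders agree on $E'\times[R]$. So we have:

\begin{obs}\label{obsPi}
$\pi_R\in\I_m$ for every $R$.
\end{obs}

The intermediate orders in a factorisation of $\pi_R$ are arbitrary, but we can simplify them by discarding values of $r$. Let $S$ be a finite set. Call a linear order on $S\times[R]$ \emph{uniform} if, for $r\ne r'$, the truth of $(u,r)<(v,r')$ depends only on $u$, on $v$, and on whether $r<r'$.

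\begin{lemma}\label{lemRamsey}
Fix $S$ and positive integers $t$, $c$ and $R_0$, and let $R$ be sufficiently large. Given $t$ linear orders on $S\times[R]$ and a colouring of $[R]$ with $c$ colours, there is a monochromatic set of $R_0$ indices on which all the orders are uniform.
\end{lemma}
\begin{proof}
Restrict to a largest colour class. For each pair $r<r'$, record how $(u,r)$ compares with $(v,r')$ in each order, for all $u,v\in S$. Apply Ramsey's theorem to these records.
\end{proof}

We always renumber the surviving indices as $1,\dots,R_0$. In a uniform order, each sequence $(u,1),(u,2),\dots$ is either rising or falling. We say that $u$ and $v$ are \emph{interleaved}, and write $u\sim v$, if the truth of $(u,r)<(v,r')$ is different in the two cases $r<r'$ and $r>r'$.

\begin{lemma}\label{lemEquiv}
For a uniform order with at least three indices, $\sim$ is an equivalence relation on $S$. Within one class, either all pairs with distinct indices are ordered by increasing index, or all are ordered by decreasing index.
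\end{lemma}
\begin{proof}
Reflexivity and symmetry are clear. Let $u\sim v$. If $(u,r)<(v,r')$ holds exactly when $r<r'$, then $(u,1)<(v,2)<(u,3)$ and $(v,1)<(u,2)<(v,3)$, so both sequences rise. In the other case, both fall. Now suppose that $u\sim v\sim w$, with all three sequences rising. Then $(u,1)<(v,2)<(w,3)$ and $(w,1)<(v,2)<(u,3)$, so $u\sim w$. The falling case is symmetric.
\end{proof}

The two orders that define $\pi_R$ are uniform. Edges are interleaved in $<$ exactly when they share their end in $X$, and in $<^*$ exactly when they share their end in $Y$.

Our last tool bounds the number of edges in a graph of large girth. Its proof uses the foldings of Stallings~\cite{Stallings}. The bound can be seen as a finite relative of Gaboriau's theorem~\cite{Gaboriau} that a treeing realises the cost of an equivalence relation.

\begin{lemma}\label{lemFold}
Let $k\ge2$ and $C,D\ge1$ be integers. Let $H$ be a bipartite multigraph with $u$ left vertices and $w$ right vertices, whose edges are coloured from $[k]$. Suppose that its vertices are labelled, with no label used more than $C$ times on either side, and that
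\begin{itemize}
\item[$(*)$] two edges of the same colour have equally labelled left ends if and only if they have equally labelled right ends.
\end{itemize}
If the girth of $H$ exceeds $(2C)^{k+D}$, then $H$ has at most $(k-1+1/D)u+w$ edges.
\end{lemma}
\begin{proof}
Consider a component of the spanning subgraph formed by the edges of one colour $c$. By $(*)$, its left vertices share a label, and so do its right vertices. It therefore has at most $2C$ vertices, and is a tree provided that the girth exceeds $2C$.

To \emph{fold} colour $c$, we collapse each such component that has an edge to a single edge of colour $c$, identifying all its left vertices and identifying all its right vertices. Edges of other colours are retained. The hypotheses on labels still hold. Since the components are trees, the number of edges minus the number of vertices is unchanged.

A fold divides the girth by at most $2C$. To see this, let $Z$ be a cycle of length $\ell$ in the folded graph. Colour $c$ is now a matching, so $Z$ has an edge $f$ of another colour. In the graph before the fold, take the edges of $Z$ not coloured $c$, together with the components of colour $c$ that give rise to vertices of $Z$. This subgraph has at most $2C\ell$ vertices. By following the rest of $Z$, we can connect the ends of $f$ within it without using $f$. So it contains a cycle.

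We may therefore fold the colours $1,2,\dots,k,1,2,\dots$ in turn, making $k+D-1$ folds in all. Let $e_j$, $u_j$ and $w_j$ be the numbers of edges, left vertices and right vertices after $j$ folds. These numbers never increase, and nor does the number of edges of any one colour. The colour folded at step $j$ is then a matching, so from that point on it has at most $\min(u_j,w_j)$ edges. If $j\ge k$, then each colour was folded during the last $k$ steps, and so
\[
e_j\;\le\;w_j+u_{j-1}+(k-2)u.
\]
Consequently,
\[
e_0-u-w\;=\;e_j-u_j-w_j\;\le\;(k-2)u+(u_{j-1}-u_j).
\]
For at least one of the $D$ values $j=k,\dots,k+D-1$, the last term is at most $u/D$.
\end{proof}

These lemmas combine to give the upper bound for three factors.

\begin{prop}\label{propUpper}
Let $k\ge2$ and $p,q\ge1$. If $\I_m\subseteq\I_q\circ\I_k\circ\I_p$, then $m\le(k-1)p+q$.
\end{prop}
\begin{proof}
Put $C=\max(p,q)$ and $D=2p$. Take $\Gamma$ from Lemma~\ref{lemGraph} with $g=(2C)^{k+D}$, and let $R$ be large. By Observations~\ref{obsOrders} and~\ref{obsPi}, there are orders $<_1$ and $<_2$ on $E\times[R]$ such that
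\[
\pi(<,<_1)\in\I_p,\qquad \pi(<_1,<_2)\in\I_k,\qquad \pi(<_2,<^*)\in\I_q.
\]
Let $\alpha$, $\beta$ and $\gamma$ be colourings that witness these three facts. Colour each index $r$ by the list of all values $\alpha(e,r)$, $\beta(e,r)$, $\gamma(e,r)$ for $e\in E$. By Lemma~\ref{lemRamsey}, we can pass to three indices on which $<_1$ and $<_2$ are uniform and $\alpha,\beta,\gamma$ depend only on $e$. Let $\sim_1$ and $\sim_2$ be the corresponding equivalence relations on $E$.

If two orders agree on all the copies of $e$ and $f$, then $e$ and $f$ are interleaved in both or in neither. Hence:
\begin{enumerate}
\item[(i)] if $\alpha(e)=\alpha(f)$, then $x(e)=x(f)$ if and only if $e\sim_1f$;
\item[(ii)] if $\beta(e)=\beta(f)$, then $e\sim_1f$ if and only if $e\sim_2f$;
\item[(iii)] if $\gamma(e)=\gamma(f)$, then $e\sim_2f$ if and only if $y(e)=y(f)$.
\end{enumerate}

Let $H$ be the bipartite graph, without isolated vertices, in which each $e\in E$ joins $(x(e),\alpha(e))$ to $(y(e),\gamma(e))$ and has colour $\beta(e)$. It has at most $pn$ left vertices and at most $qn$ right vertices. A cycle in $H$ gives a closed trail of the same length in $\Gamma$, so the girth of $H$ exceeds $g$.

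Label each left vertex with the $\sim_1$-class of its edges. By (i), this is well defined, and each label is used at most once for each value of $\alpha$. Similarly, by (iii), we may label each right vertex with the $\sim_2$-class of its edges, and each label is used at most $q$ times. Condition $(*)$ is now (ii). So Lemma~\ref{lemFold} gives
\[
(m-\tfrac12)n\;<\;|E|\;\le\;\bigl((k-1)p+q+\tfrac12\bigr)n.
\]
As $m$ is an integer, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $m=m(k_1,\dots,k_t)$. For each $j$, Lemma~\ref{lemKarp} shows that the composition is contained in $\I_{b_j}\circ\I_{k_j}\circ\I_{a_j}$. So Proposition~\ref{propUpper} gives $m\le(k_j-1)a_j+b_j$. Taking inverses, we also have $m\le(k_j-1)b_j+a_j$. Hence $m\le\mu_j$.

The lower bound is trivial if $t=1$. Otherwise, let $j$ be the largest index with $a_j\le b_j$. Then $j<t$ and $a_{j+1}>b_{j+1}$. If $b_{j+1}\le a_j$, then $m\ge\mu_j$ by Lemma~\ref{lemLower}. If not, then $a_j<b_{j+1}<a_{j+1}$, and the same lemma, applied to the reversed sequence, gives $m\ge\mu_{j+1}$.
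\end{proof}

When all the factors are equal, the minimum is attained at $j=\lceil t/2\rceil$, and we obtain the following special case.

\begin{cor}
For $k\ge2$, the largest $m$ such that $\I_m\subseteq\I_k^{\,t}$ is $k^{(t+1)/2}$ if $t$ is odd, and $(2k-1)k^{t/2-1}$ if $t$ is even.
\end{cor}

\section{Consequences}\label{secCons}

We first compare Corollary~\ref{two} with what can be learnt by enumeration. We then reuse the graphs of Lemma~\ref{lemGraph} in two other settings.

\subsection{Growth rates}

The \emph{growth rate} $\gr(\C)$ is the limit of the $n$th root of the number of permutations of length $n$ in $\C$. By supermultiplicativity, it exists for the classes $\I_k\circ\I_\ell$, which are closed under direct sums. Regev~\cite{Regev} proved that $\gr(\I_m)=m^2$.

\begin{prop}
For $k,\ell\ge2$, we have $k\ell\max(k,\ell)\le\gr(\I_k\circ\I_\ell)\le k\ell(\sqrt k+\sqrt\ell)^2$.
\end{prop}
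\begin{proof}
Suppose that a permutation is a concatenation of $k$ sequences, each with its pattern in $\I_\ell$. A member of $\I_\ell$ sorts all these sequences at once, and a member of $\I_k$ then merges them. Counting the cases in which the $k$ sequences have equal length gives the lower bound $k\ell^2$. The inverse class $\I_\ell\circ\I_k$ has the same growth rate, which gives $k^2\ell$.

For the upper bound, let $\pi(<_0,<_1)\in\I_\ell$ and $\pi(<_1,<_2)\in\I_k$, with witnessing colourings $\alpha$ and $\beta$. Let $\prec$ and $\prec'$ be the splits of $<_1$ by $\alpha$ and by $\beta$. They are also splits of $<_0$ and of $<_2$, respectively. So $\pi(<_0,<_2)$ is determined by an $\ell$-split, a $k$-split and $\pi(\prec,\prec')$. At length $n$, there are at most $(k\ell)^n$ choices for the two splits.

The colour pairs $(\alpha,\beta)$, read in the order $<_1$, form a word that encodes $\pi(\prec,\prec')$ in $\Geom(K_{\ell,k})$. By enumerating such words up to commutation, Bevan~\cite{Bevan} showed that $\gr(\Geom(\Gamma))$ is the square of the largest root of the matching polynomial of $\Gamma$. That root is at most the spectral radius of the universal cover of $\Gamma$, which for $K_{\ell,k}$ is $\sqrt{k-1}+\sqrt{\ell-1}$ (see~\cite{MSS}).
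\end{proof}

Thus $\I_k\circ\I_k$ has growth rate between $k^3$ and $4k^3$, and comparing growth rates yields only $m(k,k)=O(k^{3/2})$. For $k\ge5$, this class is exponentially larger than $\I_{2k}$, and yet it does not contain $\I_{2k}$.

\subsection{Factors from an arbitrary class}

Let $\varepsilon\in\{+1,-1\}^s$. An \emph{$\varepsilon$-split} is defined like an $s$-split, except that the $i$th part is reversed when $\varepsilon_i=-1$. Let $\Sp_\varepsilon$ be the class of all $\varepsilon$-splits. For a class $\C$, let $s(\C)$ be the greatest length of a vector $\varepsilon$ with $\Sp_\varepsilon\subseteq\C$. This is finite when $\C$ is proper, because $\Sp_\varepsilon$ contains every permutation of length $s$.

\begin{thm}\label{thmClass}
Let $\C$ be a proper class for which $s=s(\C)$ and $s'=s(\C^{-1})$ are both at least $2$, and let $m\ge3$. Then the least $t$ such that $\I_m\subseteq\C^t$ satisfies
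\[
-3\;<\;t-\log_sm-\log_{s'}m\;<\;6.
\]
\end{thm}
\begin{proof}
Choose $\varepsilon$ of length $s$ with $\Sp_\varepsilon\subseteq\C$. By performing $a$ successive $\varepsilon$-splits, we can realise any $\varepsilon'$-split, for a fixed vector $\varepsilon'$ whose entries are the $s^a$ products $\varepsilon_{i_1}\cdots\varepsilon_{i_a}$ in some order. These entries sum to $(\sum_i\varepsilon_i)^a$, so at least half of them are positive when $a$ is even. Take the least even $a$ with $s^a\ge2m$. Then $a<\log_sm+3$, and $\C^a$ contains every $m$-split. Likewise, $\C^b$ contains the inverse of every $m$-split for some $b<\log_{s'}m+3$. Each member of $\I_m$ is an $m$-split followed by the inverse of an $m$-split, so the upper bound follows.

Now suppose that $\I_m\subseteq\C^t$. For each $\varepsilon$ of length $s+1$, choose a permutation in $\Sp_\varepsilon\setminus\C$. Do the same for $\C^{-1}$, with vectors of length $s'+1$. Let $R_0\ge3$ exceed the lengths of all the chosen permutations. Take $\Gamma$ from Lemma~\ref{lemGraph} with $g=s^t+(s')^t$, and factorise $\pi_R$ for large $R$. Pass to $R_0$ indices on which all the orders $<_0,\dots,<_t$ are uniform, and let $\sim_0,\dots,\sim_t$ be their equivalence relations on $E$.

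We claim that each class of $\sim_{i-1}$ meets at most $s$ classes of $\sim_i$. If not, choose $s+1$ edges that are equivalent under $\sim_{i-1}$ and pairwise inequivalent under $\sim_i$. Consider any set of copies of these edges in which no index is repeated. By Lemma~\ref{lemEquiv}, $<_{i-1}$ orders this set by index, in a fixed direction. The order $<_i$ groups it by edge, listing the edges in a fixed order and the copies of each edge in a fixed direction. So, for some $\varepsilon$ of length $s+1$, every member of $\Sp_\varepsilon$ of length at most $R_0$ is a pattern of $\pi(<_{i-1},<_i)\in\C$. This contradicts the choice of $R_0$. In the same way, each class of $\sim_i$ meets at most $s'$ classes of $\sim_{i-1}$.

Fix $a$ with $0\le a\le t$, and regard the classes of $\sim_a$ as subgraphs of $\Gamma$. By the claim, each vertex of $X$ lies in at most $s^a$ of these subgraphs, and each vertex of $Y$ lies in at most $(s')^{t-a}$. Each subgraph has at most $(s')^a+s^{t-a}\le g$ vertices, so it is a forest and has fewer edges than vertices. Summing over the subgraphs gives $|E|<(s^a+(s')^{t-a})n$. Hence
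\begin{equation}\label{eqCut}
m\;\le\;s^a+(s')^{t-a}\qquad\text{for all }0\le a\le t.
\end{equation}
The case $a=t$ shows that $s^t\ge m-1\ge m/2$. So the largest integer $a$ with $s^a<m/2$ satisfies $0\le a<t$, and for this $a$, inequality~\eqref{eqCut} gives $(s')^{t-a}>m/2$. Therefore $t>\log_s(m/2)-1+\log_{s'}(m/2)$, which implies the lower bound.
\end{proof}

A single stack sorts the class $\Av(231)$, and $t$ stacks in series sort $\Av(231)^t$. The separable permutations form the larger class $\Av(2413,3142)$. Both classes have $s=s'=2$. Indeed, $\Sp_{(+1,-1)}$ avoids $231$ and $\Sp_{(-1,+1)}$ avoids its inverse $312$, whereas two parts of equal sign can produce $3142$ or $2413$. So we can sharpen the bound of $O(\log m)$ separable factors given in~\cite{BBGT}.

\begin{cor}
The number of stacks in series needed to sort every member of $\I_m$ is $2\log_2m+O(1)$. So is the number of separable factors needed to express every member of $\I_m$.
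\end{cor}

\subsection{Queue layouts of subdivisions}

A \emph{$d$-queue layout} of a graph is a linear order on its vertices, together with a partition of its edges into $d$ \emph{queues}, such that no queue contains edges $uv$ and $u'v'$ with $u<u'<v'<v$. Two such edges are said to be \emph{nested}. The \emph{queue-number} is the least $d$ for which there is such a layout.

Dujmovi\'c \& Wood~\cite{DW} proved that, for $d\ge2$, every graph of queue-number $q$ has a $d$-queue subdivision with $2\lceil\log_dq\rceil+1$ division vertices per edge. They also gave a lower bound that is within a constant factor of this. We determine the worst-case trade-off much more precisely. Let $f_\delta(q)$ be the least $d$ such that every graph of queue-number at most $q$ has a $d$-queue subdivision with at most $\delta$ division vertices per edge.

\begin{thm}\label{thmQueue}
Let $q\ge1$ and $\delta\ge0$, and put $h=\lfloor\delta/2\rfloor+1$. Then
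\[
\tfrac18\,q^{1/h}\;<\;f_\delta(q)\;\le\;2\lceil q^{1/h}\rceil .
\]
\end{thm}

The upper bound is a variant of the construction in~\cite{DW}. For the lower bound, we join many copies of $\Gamma$ by stars and make the layout the same on each copy. This device was used for stack layouts by Dujmovi\'c, Eppstein, Hickingbotham, Morin \& Wood~\cite{DEHMW}.

\begin{proof}
\emph{Upper bound.} The case $h=1$ is trivial. Otherwise, let $d=\lceil q^{1/h}\rceil$, take a $q$-queue layout, and name its queues by distinct words in $[d]^h$. Replace each edge $uv$ in the queue $w$ by the path
\[
u,\ (u,v,1),\ \dots,\ (u,v,h-1),\ (v,u,h-1),\ \dots,\ (v,u,1),\ v.
\]
Say that $(u,v,i)$ has depth $i$, and that the original vertices have depth $0$. Order the vertices by depth. Keep the given order at depth $0$, and at depth $i$ order them lexicographically by $(w_1,\dots,w_i,u,v)$. Put the edges of this path between depths $i-1$ and $i$ in queue $w_i$, and put its middle edge in queue $d+w_h$.

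Consider two edges in one of the first $d$ queues. Their right ends are ordered in the same way as their left ends, unless the left ends coincide, so they are not nested. Two middle edges in the same queue can be nested only if they come from the same original queue, say from $uv$ and $u'v'$ with $(u,v)<(u',v')<(v',u')<(v,u)$ lexicographically. But this forces $u<u'<v'<v$, which is impossible.

\emph{Lower bound.} We show that
\begin{equation}\label{eqQueue}
f_\delta(q)>d\qquad\text{whenever } d\ge1\text{ and }4(2d)^h\le q.
\end{equation}
Since $f_\delta(q)\ge1$, this gives $f_\delta(q)>\frac12(q/4)^{1/h}\ge\frac18q^{1/h}$.

Over an alphabet of $2d$ letters, let $W$ be the number of words of length at most $h$, and let $C$ be the number of length at most $2h$. Then $W\le2(2d)^h-1$. Take $\Gamma$ from Lemma~\ref{lemGraph} with $m=2W+1\le q-1$ and $g=2WC$. Let $G$ consist of $R$ disjoint copies of $\Gamma$, with vertices $(v,r)$, together with a \emph{hub} $\hat v$ for each vertex $v$ of $\Gamma$, adjacent to all the $(v,r)$.

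Order the vertices of $\Gamma$ with $X$ before $Y$. In $G$, list the hubs in this order, followed by the pairs $(v,r)$ in lexicographic order. The edges at the hubs then form one queue, and each increasing matching gives another. So $G$ has queue-number at most $m+1\le q$.

Suppose that $R$ is large, and that some subdivision of $G$ with at most $\delta$ division vertices per edge has a $d$-queue layout. Give each step along an edge of the subdivision one of $2d$ \emph{letters}, recording its queue and whether it moves left or right. If steps $z_1\to z_2$ and $z_1'\to z_2'$ have the same letter, with $z_1\ne z_1'$ and $z_2\ne z_2'$, then the absence of nesting gives
\begin{equation}\label{eqStep}
z_1<z_1'\iff z_2<z_2'.
\end{equation}

Each edge of $G$, traversed in either direction, spells a word of length at most $\delta+1\le2h$. By the pigeonhole principle, we can keep many copies of $\Gamma$ in which corresponding edges, including those to the hubs, spell the same words. We can then index the vertices of these copies and of their paths to the hubs, other than the hubs themselves, by pairs $(u,r)$ with $u$ in a fixed finite set $S$. By Lemma~\ref{lemRamsey}, we may keep three copies on which the order is uniform. Applying~\eqref{eqStep} to steps in different copies, we find that
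\begin{itemize}
\item[$(\dagger)$] if steps $u\to v$ and $u'\to v'$ within $S$ have the same letter, then $u\sim u'$ if and only if $v\sim v'$.
\end{itemize}

Each class of $\sim$ contains at most $C$ vertices of $\Gamma$. For otherwise there are distinct vertices $v\sim v'$ whose paths to their hubs spell the same word. By $(\dagger)$, the last elements $z$ and $z'$ of $S$ on these paths satisfy $z\sim z'$. But by~\eqref{eqStep}, for all $r\ne r'$ we have $(z,r)<(z',r')$ exactly when $\hat v<\hat v'$. So $z\not\sim z'$, a contradiction.

For each edge $e$ of $\Gamma$, choose an element $z_e$ on its path within $h$ steps of both ends. Let $w_e$ and $w'_e$ be the words spelt on the way to $z_e$ from $x(e)$ and from $y(e)$. Let $H$ be the bipartite graph in which $e$ joins $(x(e),w_e)$ to $(y(e),w'_e)$. It has at most $2Wn$ vertices, and its girth exceeds $g$.

By $(\dagger)$, edges $e$ and $f$ that meet in $H$ satisfy $z_e\sim z_f$. So the elements $z_e$ are equivalent throughout each component of $H$. By $(\dagger)$ again, two vertices $(v,w)$ and $(v',w)$ on the same side of one component satisfy $v\sim v'$. Each component therefore has at most $2WC=g$ vertices, and $H$ is a forest. Thus $|E|<2Wn=(m-1)n$, contrary to Lemma~\ref{lemGraph}(c). This proves~\eqref{eqQueue}.
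\end{proof}

In particular, subdividing each edge once may reduce the queue-number by no more than a constant factor. Rearranging~\eqref{eqQueue} gives our final result.

\begin{cor}
For all $d,q\ge1$, there is a graph of queue-number at most $q$ in which every $d$-queue subdivision has an edge with more than $2\log_{2d}(q/4)-2$ division vertices.
\end{cor}

So the bound of Dujmovi\'c \& Wood is asymptotically optimal, including its leading factor~$2$, when $d$ and $\log_dq$ both tend to infinity.

Because they rely on Ramsey's theorem, all our examples are very large. We leave open the length of the shortest permutation in $\I_{k+\ell}$ that does not lie in $\I_k\circ\I_\ell$.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Aetal}
M.~H. Albert, R.~E.~L. Aldred, M.~D. Atkinson, H.~P. van Ditmarsch, C.~C. Handley, D.~A. Holton, and D.~J. McCaughan.
Compositions of pattern restricted sets of permutations.
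\emph{Australas. J. Combin.}, 37:43--56, 2007.

\bibitem{AABRV}
M.~H. Albert, M.~D. Atkinson, M.~Bouvel, N.~Ru\v{s}kuc, and V.~Vatter.
Geometric grid classes of permutations.
\emph{Trans. Amer. Math. Soc.}, 365(11):5859--5881, 2013.

\bibitem{AB}
M.~D. Atkinson and R.~Beals.
Permutation involvement and groups.
\emph{Q. J. Math.}, 52:415--421, 2001.

\bibitem{Bevan}
D.~Bevan.
Growth rates of geometric grid classes of permutations.
\emph{Electron. J. Combin.}, 21(4), 2014.

\bibitem{BBGT}
\'E.~Bonnet, R.~Bourneuf, C.~Geniet, and S.~Thomass\'e.
Factoring pattern-free permutations into separable ones.
arXiv:2308.02981, 2023.

\bibitem{DEHMW}
V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin, and D.~R. Wood.
Stack-number is not bounded by queue-number.
\emph{Combinatorica}, 42:151--164, 2022.

\bibitem{DW}
V.~Dujmovi\'c and D.~R. Wood.
Stacks, queues and tracks: layouts of graph subdivisions.
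\emph{Discrete Math. Theor. Comput. Sci.}, 7:155--202, 2005.

\bibitem{Gaboriau}
D.~Gaboriau.
Co\^ut des relations d'\'equivalence et des groupes.
\emph{Invent. Math.}, 139:41--98, 2000.

\bibitem{Karp}
M.~Karpilovskij.
Composability of permutation classes.
arXiv:1703.03487, 2017.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming}, volume~1.
Addison-Wesley, 1968.

\bibitem{Magnus}
W.~Magnus.
Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring.
\emph{Math. Ann.}, 111:259--280, 1935.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families I: bipartite Ramanujan graphs of all degrees.
\emph{Ann. of Math.}, 182:307--325, 2015.

\bibitem{Regev}
A.~Regev.
Asymptotic values for degrees associated with strips of Young diagrams.
\emph{Adv. Math.}, 41:115--136, 1981.

\bibitem{Stallings}
J.~R. Stallings.
Topology of finite graphs.
\emph{Invent. Math.}, 71:551--565, 1983.

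\bibitem{Tarjan}
R.~Tarjan.
Sorting using networks of queues and stacks.
\emph{J. ACM}, 19:341--346, 1972.

\bibitem{Zhang}
R.~Zhang.
The relation between composability and splittability of permutation classes.
arXiv:1908.02731, 2019.

\end{thebibliography}
}

\end{document}
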